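\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\s}{\mathfrak s}
\newcommand{\ee}{\mathfrak e}
\newcommand{\tf}{\mathfrak t}
\newcommand{\af}{\mathfrak a}
\newcommand{\C}{\widetilde C}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}

\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prop}{Proposition}
\newtheorem*{lm}{Lemma}

\title[Semi-invariants of In\"on\"u-Wigner contractions]{The lower bound for semi-invariants of In\"on\"u-Wigner contractions: a short proof and a correction.}
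\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a proper parabolic subalgebra $\p=\rr\oplus\m$ of a simple Lie algebra, and the contraction $\tilde\p$ in which the nilradical $\m$ is made abelian. Fauquant-Millet stated that a certain graded algebra of matrix coefficients embeds in the algebra $Sy(\tilde\p)$ of symmetric semi-invariants, and deduced a lower bound for the formal character of $Sy(\tilde\p)$. We obtain an embedding, and the same bound, by taking leading Taylor terms of functions on $G/M$. Our embedding comes from a different filtration on the same algebra of matrix coefficients. A change is unavoidable: the original map fails for the Borel subalgebra of $\mathfrak{sl}_3$, and in type ${\rm E}_8$ the original graded algebra may have no weight-preserving embedding at all.
\end{abstract}

\maketitle

\section{Introduction.}

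We work over an algebraically closed field $\Bbbk$ of characteristic zero.

\subsection{The aim of the paper.}

Fix a simple Lie algebra $\g$, a Cartan subalgebra $\h$, and a proper standard parabolic subalgebra $\p$ with Levi factor $\rr$ and nilradical $\m$. Setting the bracket of any two elements of $\m$ equal to zero turns $\p$ into its In\"on\"u-Wigner contraction $\tilde\p=\rr\ltimes(\m)^a$. We study the Poisson semicentre $Sy(\tilde\p)=S(\tilde\p)^{\tilde\p'}$, where a prime denotes a derived subalgebra.

In \cite{F1}, Fauquant-Millet constructs an algebra $\C=\C_{\rr}^{U(\rr')}$ of matrix coefficients, endowed with a generalized Kostant filtration $\mathscr F_K$. (The definitions are recalled in \ref{def}.) The main theorem of \cite{F1} makes two assertions. The first is that $gr_K(\C)$ embeds in $Sy(\tilde\p)$ as an algebra and as a $U(\h)$-module, the proposed map being called $\tilde\psi$ \cite[Thm.~7.6]{F1}. The second is the resulting bound \cite[Prop.~7.7]{F1}
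\begin{equation}\label{bound}
\prod_{\Gamma\in E(\pi')}(1-e^{\delta_\Gamma})^{-1}\le\ch Sy(\tilde\p),
\end{equation}
in the notation of \ref{semigroup}. In \cite{F2,F3} this bound is matched with upper bounds to prove polynomiality results.

We give a short proof of (\ref{bound}) for every $\p$. We do not prove the first assertion literally, because \emph{it is false} (Theorem B). We prove it after one change, namely that of the filtration on $\C$ (Theorem A). All references to \cite{F1} are to the version of October 2023; we have not examined the journal version.

The closest earlier work is that of Fauquant-Millet and Joseph, who proved the same bound for $Sy(\p)$ \cite[Sect.~6, 7]{FJ2}. The idea of taking leading terms of matrix coefficients is theirs, and so are the semigroup of \ref{semigroup} and the triangularity argument of \ref{iso} (see \cite{FJ1}). The passage from invariants of a Lie algebra to invariants of a contraction by highest components is taken from Panyushev \cite{P} and Panyushev--Yakimova \cite{PY1}. These two ingredients together already imply (\ref{bound}). We assume neither of them, nor any result of \cite{F1}. Our simplification is to work on $G/M$, where the leading terms lie in $S(\p)$ and are invariant for formal reasons.

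\subsection{The method.}

Let $G$ be the simply connected group with Lie algebra $\g$, and let $P$ and $M$ be the connected subgroups corresponding to $\p$ and $\m$.

\begin{itemize}
\item In \ref{functions} we let $P$ act on $G/M$ by conjugation. Schur's lemma gives a basis of the algebra $\B$ of $\p'$-invariant functions, whose character is the left side of (\ref{bound}).

\item In \ref{initial} we use that $P$ fixes the base point of $G/M$, and that the cotangent space there is $\p$. So the leading Taylor term of an element of $\B$ lies in $Sy(\p)$, and the part of that term of least degree in $\rr$ lies in $Sy(\tilde\p)$. The embedding and the bound follow in \ref{main}. This is the whole argument; it needs no degenerate module, Hopf dual or smash product.

\item Section \ref{coeff} serves only to state the result in the language of \cite{F1}, by showing that $\B\simeq\C$. Section \ref{counter} contains the counterexamples and is not used for Theorem A.
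\end{itemize}

\begin{thmA}
Let $\p$ be any proper parabolic subalgebra of $\g$.
\begin{enumerate}
\item[(i)] The algebra $\C$ has a decreasing, separated, $\h$-stable algebra filtration $\mathscr F$, indexed by $\mathbb N^2$, such that $gr_{\mathscr F}(\C)$ embeds in $Sy(\tilde\p)$ as an algebra and as a $U(\h)$-module.
\item[(ii)] The $U(\h)$-module $gr_K(\C)$ embeds in $Sy(\tilde\p)$, and (\ref{bound}) holds. The inequality holds weight by weight, with no finiteness assumption on $Sy(\tilde\p)$.
\end{enumerate}
\end{thmA}

\begin{thmB}
\begin{enumerate}
\item[(i)] If $\p$ is the Borel subalgebra of $\mathfrak{sl}_3$, then $\tilde\psi(gr_K(\C))$ is not contained in $Sy(\tilde\p)$.
\item[(ii)] If $\g$ has type ${\rm E}_8$ and $\rr'$ has type ${\rm E}_7$, there is no injection of algebras and of $U(\h)$-modules from $gr_K(\C)$ into $Sy(\tilde\p)$.
\end{enumerate}
\end{thmB}

\section{Notation.}

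\subsection{General notation.}\label{not}

Let $\pi$ be the set of simple roots, $\varpi_\alpha$ the fundamental weights and $P^+(\pi)$ the set of dominant integral weights. Let $\pi'\subsetneq\pi$ be the set of simple roots of $\rr$, and let $w_0$ and $w_0'$ be the longest elements of the Weyl groups of $\g$ and $\rr'$. Write $\p^-=\rr\oplus\m^-$ for the opposite parabolic subalgebra. Through the Killing form, $S(\p)=S(\tilde\p)$ is the algebra of polynomial functions on $\p^-$. Define $\zeta\in\h$ by $\alpha(\zeta)=0$ for $\alpha\in\pi'$ and $\alpha(\zeta)=1$ for $\alpha\in\pi\setminus\pi'$.

Let $V(\lambda)$ be the simple $\g$-module of highest weight $\lambda\in P^+(\pi)$. Put $V'(\lambda)=V(\lambda)^{\m}$ and $V''(\lambda)=V(\lambda)^{\m^-}$. As is well known, these are the top and bottom eigenspaces of $\zeta$. They are simple $\rr'$-modules, with lowest $\h$-weights $w_0'\lambda$ and $w_0\lambda$ respectively. The sum of the eigenspaces other than $V''(\lambda)$ is $\m V(\lambda)$.

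\subsection{The semigroup $\D$.}\label{semigroup}

Put $\delta_\lambda=w_0'\lambda-w_0\lambda$. Let $\D$ be the set of $\lambda\in P^+(\pi)$ such that $V'(\lambda)\simeq V''(\lambda)$ as $\rr'$-modules, that is, such that $\delta_\lambda(\alpha^\vee)=0$ for all $\alpha\in\pi'$.

Set $i=-w_0'$ on $\pi'$ and $j=-w_0$ on $\pi$. Let $E(\pi')$ be the set of classes of the equivalence relation on $\pi$ generated by $i(\alpha)\sim j(\alpha)$ for $\alpha\in\pi'$. These are the $\langle ij\rangle$-orbits of \cite[6.1]{F1}: the bijection $ij:j(\pi')\to\pi'$ cuts $\pi$ into cycles and chains, and the extension of $i$ used there closes each chain into a cycle.

For $\lambda=\sum m_\alpha\varpi_\alpha$ and $\alpha\in\pi'$ we have $\delta_\lambda(\alpha^\vee)=m_{j(\alpha)}-m_{i(\alpha)}$. Hence $\D$ is freely generated by the weights $d_\Gamma=\sum_{\gamma\in\Gamma}\varpi_\gamma$, $\Gamma\in E(\pi')$. Write $\delta_\Gamma=\delta_{d_\Gamma}$. The number $\delta_\lambda(\zeta)$ is the difference between the extreme eigenvalues of $\zeta$ on $V(\lambda)$. It is positive for $\lambda\ne0$, since $V(\lambda)$ is then faithful and $\zeta$ is not central. Thus
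\begin{equation}\label{series}
\sum_{\lambda\in\D}e^{\delta_\lambda}=\prod_{\Gamma\in E(\pi')}(1-e^{\delta_\Gamma})^{-1},
\end{equation}
and this series has finite coefficients.

\section{Functions on $G/M$ and the lower bound.}

\subsection{Invariant functions.}\label{functions}

Let $P$ act on $X=G/M$ by $p\cdot gM=pgp^{-1}M$, and set $\B=\Bbbk[X]^{\p'}$. This is an algebra on which $\h$ acts by derivations.

\begin{lm}
The algebra $\B$ has a basis $(b_\lambda)_{\lambda\in\D}$, where $b_\lambda$ has weight $\delta_\lambda$.
\end{lm}

\begin{proof}
By the algebraic Peter--Weyl theorem, $A\mapsto(g\mapsto\tr(Ag))$ is an isomorphism from $\bigoplus_\lambda{\rm End}\,V(\lambda)$ onto $\Bbbk[G]$. It commutes with conjugation. The function attached to $A\in{\rm End}\,V(\lambda)$ is right $M$-invariant if and only if $\m A=0$, that is, if and only if $A$ takes values in $V'(\lambda)$. Since $\p'=\rr'\oplus\m$ and $\m$ kills $V'(\lambda)$, we get
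$$\B\simeq\bigoplus_\lambda{\rm Hom}_{\p'}(V(\lambda),V'(\lambda))=\bigoplus_\lambda{\rm Hom}_{\rr'}(V(\lambda)/\m V(\lambda),V'(\lambda)).$$
Now $V(\lambda)/\m V(\lambda)\simeq V''(\lambda)$. By Schur's lemma the summand indexed by $\lambda$ is a line $\Bbbk A_\lambda$ if $\lambda\in\D$, and is zero otherwise. The map $A_\lambda$ sends a lowest weight vector of $V''(\lambda)$ to one of $V'(\lambda)$, so its weight is $\delta_\lambda$. Take $b_\lambda(g)=\tr(A_\lambda g)$.
\end{proof}

\subsection{Initial terms.}\label{initial}

The variety $X$ is smooth and irreducible, and $P$ fixes its base point. The cotangent space at that point is the $P$-module $(\g/\m)^*\simeq\m^\perp=\p$. If $I$ is the maximal ideal of the local ring there, then $\bigcap_k I^k=0$ and
$$\bigoplus_{k\ge0}I^k/I^{k+1}=S(\p)$$
as algebras and as $P$-modules.

Given $0\neq f\in\B$, take $k$ maximal with $f\in I^k$, and let $s\in S_k(\p)$ be the class of $f$. Write $s=s_l+s_{l+1}+\cdots$, with $s_a\in S_a(\rr)S_{k-a}(\m)$ and $s_l\ne0$. Put
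$$\ini(f)=s_l,\qquad\val(f)=(k,l).$$

\begin{lm}
For every nonzero $f\in\B$, we have $\ini(f)\in Sy(\tilde\p)$.
\end{lm}

\begin{proof}
Since $f$ is $\p'$-invariant, so is $s$. The action of $\rr'$ preserves the degree in $\rr$, so it kills $s_l$. For $x\in\m$, write $\ad_{\p}x=\ad_{\tilde\p}x+D$, where $D$ is the derivation equal to $0$ on $\rr$ and to $\ad_\p x$ on $\m$. Then $\ad_{\tilde\p}x$ lowers the degree in $\rr$ by one, while $D$ preserves it. The component of degree $l-1$ of the equation $\ad_\p x(s)=0$ therefore reads $\ad_{\tilde\p}x(s_l)=0$.
\end{proof}

\subsection{The embedding.}\label{main}

Order $\mathbb N^2$ lexicographically and put $\val(0)=\infty$. For $\gamma\in\mathbb N^2$, the conditions $\val(f)\ge\gamma$ and $\val(f)>\gamma$ define $\h$-submodules $\mathscr F^{\gamma}$ and $\mathscr F^{>\gamma}$ of $\B$. Since $S(\p)$ is a domain, $\val$ is additive on products and $\ini$ is multiplicative. So $\mathscr F$ is a separated algebra filtration. Set $gr_{\mathscr F}(\B)=\bigoplus_\gamma\mathscr F^\gamma/\mathscr F^{>\gamma}$.

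\begin{thm}
Taking initial terms defines an injection of algebras and of $U(\h)$-modules $gr_{\mathscr F}(\B)\to Sy(\tilde\p)$, and (\ref{bound}) holds.
\end{thm}

\begin{proof}
For $\gamma=(k,l)$, send $f\in\mathscr F^\gamma$ to the component in $S_l(\rr)S_{k-l}(\m)$ of its class in $I^k/I^{k+1}$. This map is $\h$-linear, has kernel $\mathscr F^{>\gamma}$, and equals $\ini$ off its kernel. Distinct $\gamma$ give distinct bidegrees. The direct sum of these maps is thus an injection of algebras and of $U(\h)$-modules from $gr_{\mathscr F}(\B)$ into $S(\p)$. Its image lies in $Sy(\tilde\p)$ by Lemma \ref{initial}.

By Lemma \ref{functions} and (\ref{series}), the weight spaces of $\B$ are finite dimensional and $\ch\B$ is the left side of (\ref{bound}). Passing to $gr_{\mathscr F}$ does not change their dimensions. This proves (\ref{bound}).
\end{proof}

\section{Matrix coefficients of the degenerate modules.}\label{coeff}

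\subsection{Definitions.}\label{def}

We recall the objects of \cite{F1}. Let $\tilde\p^-=\rr\ltimes(\m^-)^a$. The subspaces $U_k(\m^-)V'(\lambda)$ filter $V(\lambda)$ by $\rr$-submodules. The associated graded space $\widetilde V(\lambda)$ is a $\tilde\p^-$-module, and $\widetilde V(\lambda)=S(\m^-)V'(\lambda)$. Being simple, $V''(\lambda)$ appears in a single degree $k(\lambda)$. A form $\xi\in V''(\lambda)^*$, extended by zero on $\m V(\lambda)$, vanishes on $U_{k(\lambda)-1}(\m^-)V'(\lambda)$. It therefore induces a form on $\widetilde V(\lambda)$ supported in degree $k(\lambda)$.

For $v\in V'(\lambda)$, let $c_{\xi,v}\in U(\tilde\p^-)^*$ be the matrix coefficient $u\mapsto\xi(uv)$ of $\widetilde V(\lambda)$. The span of all these coefficients, as $\lambda$ varies, is $\C_\rr$. The space $\C$ consists of its invariants under the coadjoint action of $\rr'$.

Identify $f\in U(\tilde\p^-)^*$ with the formal power series $f(e^ye^z)$ in $(y,z)\in\m^-\times\rr$. By the Poincar\'e-Birkhoff-Witt theorem this identification is bijective. It is $\rr$-equivariant, and it is multiplicative because $e^ye^z$ is group-like. The space $\mathscr F_K^k$, defined as the annihilator of $U_{k-1}(\tilde\p^-)$, becomes the space of series of order at least $k$. The map $\tilde\psi$ of \cite[7.5]{F1} takes a series to its \emph{lowest form}, that is, to its nonzero homogeneous component of least total degree. So $gr_K(\C)$ is the span in $S(\p)$ of the lowest forms of elements of $\C$. Finally,
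\begin{equation}\label{c}
c_{\xi,v}=\frac1{k(\lambda)!}\,\xi\bigl(y^{k(\lambda)}e^zv\bigr),
\end{equation}
where the right side is computed in $V(\lambda)$. The series $\xi(e^ye^zv)$ has no terms of smaller degree in $y$.

\subsection{The isomorphism $\B\simeq\C$.}\label{iso}

For $\lambda\in\D$, let $c_\lambda$ be the component of degree $k(\lambda)$ in $y$ of $b_\lambda(e^ye^z)$.

\begin{prop}
The $c_\lambda$, $\lambda\in\D$, form a basis of $\C$. Both $\B$ and $\C$ are polynomial algebras, and $b_{d_\Gamma}\mapsto c_{d_\Gamma}$ defines an isomorphism of algebras and of $U(\h)$-modules between them.
\end{prop}

\begin{proof}
The $\rr$-linear surjection $\bigoplus_\lambda V''(\lambda)^*\otimes V'(\lambda)\to\C_\rr$ is injective. Indeed, consider a relation $\sum c_{\xi_a,v_a}=0$, where the $v_a$ run through bases of finitely many $V'(\lambda)$. These $\rr$-modules are simple and pairwise non-isomorphic. By the density theorem, some element of $U(\rr)$ sends a given $v_a$ to any prescribed vector of its module and kills the others. So $\xi_a$ vanishes on $S(\m^-)V'(\lambda)=\widetilde V(\lambda)$, and $\xi_a=0$. Taking $\rr'$-invariants gives the first assertion, and shows that $c_\lambda$ has weight $\delta_\lambda$.

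In particular, $\xi(e^ye^zv)$ has order exactly $k(\lambda)$ in $y$ when $\xi$ and $v$ are nonzero. Take for $v$ a highest weight vector, and for $\xi$ the coordinate along a lowest weight vector. Up to a scalar, this function for $\lambda+\mu$ is the product of those for $\lambda$ and $\mu$. Hence $k(\lambda+\mu)=k(\lambda)+k(\mu)$.

For $\lambda,\mu\in\D$ we have $b_\lambda b_\mu(g)=\tr((A_\lambda\otimes A_\mu)g)$ on $V(\lambda)\otimes V(\mu)$. The operator $A_\lambda\otimes A_\mu$ maps the line of weight $w_0(\lambda+\mu)$ onto the line of weight $w_0'(\lambda+\mu)$. Both lines lie in the component $V(\lambda+\mu)$. Therefore
$$b_\lambda b_\mu=\sum_{\nu\in\D,\ \nu\le\lambda+\mu}a_\nu b_\nu,\qquad a_{\lambda+\mu}\ne0.$$
Evaluate at $e^ye^z$ and keep the terms of least degree in $y$. Since the $c_\nu$ are linearly independent, we get $c_\lambda c_\mu=\sum a_\nu c_\nu$, summed over those $\nu$ with $k(\nu)=k(\lambda)+k(\mu)$. The weight $\lambda+\mu$ is one of them.

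So $\C$ is an algebra. In each of the two algebras, the monomials in the elements indexed by the $d_\Gamma$ are triangular with respect to the given basis, with nonzero diagonal entries. They therefore form a basis.
\end{proof}

\begin{proof}[Proof of Theorem A]
Transport $\mathscr F$ to $\C$ by this isomorphism and apply Theorem \ref{main}. This gives (i) and (\ref{bound}). The filtrations $\mathscr F$ and $\mathscr F_K$ are both separated and $\h$-stable, and $\C$ has finite dimensional weight spaces. Hence $gr_K(\C)\simeq\C\simeq gr_{\mathscr F}(\C)$ as $U(\h)$-modules, which completes (ii).
\end{proof}

\section{The generalized Kostant filtration cannot be kept.}\label{counter}

Let $pr_\rr$ be the projection of $\g$ onto $\rr$ along $\m\oplus\m^-$. The coadjoint action of $x\in\m\subset\tilde\p$ sends $y+z\in\m^-\oplus\rr$ to $pr_\rr[x,y]$. So every $f\in Sy(\tilde\p)$ satisfies
\begin{equation}\label{transl}
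f(y,\,z+pr_\rr[x,y])=f(y,z)\qquad\text{for all }x\in\m.
\end{equation}

\subsection{The Borel subalgebra of $\mathfrak{sl}_3$.}

Here $\rr'=0$, and we may take $b_{\varpi_1}(g)=g_{31}$ and $b_{\varpi_2}(g)=-(g^{-1})_{31}$. With $z={\rm diag}(z_1,z_2,z_3)$, we find
$$c_{\varpi_1}-c_{\varpi_2}=y_{31}(e^{z_1}-e^{-z_3}).$$
The lowest form of this series is $y_{31}(z_1+z_3)$. The translation (\ref{transl}) with $x=E_{12}$ changes it by $y_{31}y_{21}\ne0$. This proves Theorem B(i).

By comparison, the leading Taylor term of $b_{\varpi_1}-b_{\varpi_2}$ is $y_{31}(z_1+z_3)+y_{32}y_{21}$. Passing to the degenerate modules keeps the first summand, whereas the semi-invariant of $\tilde\p$ is the second. The faulty step in \cite{F1} is the claim, in the proof of Prop.~7.2, that the terms $ad_{\m^-}x(s)$ contribute zero. It fails here for $x=E_{12}$ and $s=E_{21}E_{31}$.

\subsection{The setting in type ${\rm E}_8$.}\label{E8}

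From now on $\g$ has type ${\rm E}_8$ and $\pi'=\pi\setminus\{\alpha_8\}$, with the numbering of \cite{Bou}. This is the parabolic subalgebra of Yakimova's counterexample to the polynomiality of $Sy(\p)$ \cite{Y}. We identify $\h$ with $\h^*$ by the invariant form for which roots have square length $2$.

The highest root is $\vartheta=\varpi_8$, and $\zeta=\vartheta^\vee$. Let $\g_d$ be the eigenspaces of $\ad\zeta$, and put $\s=\rr'$. Then $\rr=\s\oplus\Bbbk\zeta$ and $\m^-=\g_{-1}\oplus\Bbbk x_{-\vartheta}$. Write accordingly
$$z=z'+\tau\zeta,\qquad y=v+\eta\,x_{-\vartheta}.$$
Let $\varpi'_1,\dots,\varpi'_7$ be the fundamental weights of $\s$. The $\s$-module $\g_{-1}$ is simple of dimension $56$, with highest weight $\omega=\varpi_7'$. For $1\le a\le7$, the numbers $\varpi_a(\zeta)=2(\varpi_a',\omega)$ are $2,3,4,6,5,4,3$. Moreover $\varpi_8(\zeta)=2$.

Let $\lambda\in P^+(\pi)$ and $n=\lambda(\zeta)$. By $\mathfrak{sl}_2$-theory, $x_{-\vartheta}^n$ is an $\s$-isomorphism from $V'(\lambda)$ onto $V''(\lambda)$. So $\lambda\in\D$ and $\delta_\lambda=n\vartheta$. The eigenvalue of $\zeta$ drops by $2n$ between these two spaces. Thus $k(\lambda)=n$, and only $x_{-\vartheta}^n$ contributes to (\ref{c}). Up to a nonzero scalar,
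\begin{equation}\label{heis}
c_\lambda=\eta^n\,e^{n\tau}\,\tr_{V'(\lambda)}(e^{z'}).
\end{equation}

Theorem B(ii) follows at once from the next two lemmas.

\subsection{Four independent elements.}

\begin{lm}
The algebra $gr_K(\C)$ contains four algebraically independent elements of weight $4\vartheta$.
\end{lm}

\begin{proof}
The weights $\lambda$ with $\lambda(\zeta)=4$ restrict to the dominant weights $\mu$ of $\s$ with $(\mu,\omega)\in\{0,1,2\}$. These are $0,\varpi_1',\varpi_6',\varpi_3',2\varpi_1'$, of square lengths $0,2,4,6,8$. Every dominant weight below one of them is again in the list. So the span $L$ of the five characters, viewed as power series on $\h\cap\s$, is also the span of the five Weyl orbit sums of the $e^\mu$.

Let $J=\bigoplus J_d$ be the span of the lowest forms of elements of $L$; it has dimension $5$. By (\ref{heis}) and Chevalley's restriction theorem, $\eta^4J$ identifies with the part of weight $4\vartheta$ of $gr_K(\C)$. It is enough to show that $J$ contains $1$ and three algebraically independent elements. We use three facts, in which $\Delta$ denotes the Laplacian.

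\begin{enumerate}
\item[(a)] The space $L$ is $\Delta$-stable, and hence so is $J$.
\item[(b)] The orbit sums are eigenvectors of $\Delta$ with distinct eigenvalues, and do not vanish at $0$. By Vandermonde's determinant, $f\in L$ is determined by the numbers $\Delta^af(0)$, $0\le a\le4$. Hence $J_d=0$ for $d>8$, and $\Delta^4$ is injective on $J_8$.
\item[(c)] Every weight $\mu$ occurring in $L$ has $(\mu,\omega)\in\{0,\pm1,\pm2\}$. So $\partial_\omega(\partial_\omega^2-1)(\partial_\omega^2-4)$ kills $L$, and $\partial_\omega^5$ kills $J$. In other words, elements of $J$ have degree at most $4$ along $\omega$.
\end{enumerate}

The basic invariants of type ${\rm E}_7$ have degrees $2,6,8,10,12,14,18$. Let $Q$ be the quadratic one; it has degree $2$ along $\omega$. By (c), $Q^3\notin J$. So $J_0,J_2,J_4,J_6$ have dimension at most one each, and there is a nonzero $F_8\in J_8$. By (a) and (b), $J$ also contains $F_6=\Delta F_8\neq0$, $Q$ and $1$, and $\Delta F_6$ is a nonzero multiple of $Q^2$.

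We know that $F_6\notin\Bbbk Q^3$. Suppose that $F_8=QH$ for some invariant $H$ of degree $6$. By (c), $H$ has degree at most $2$ along $\omega$. Both $H$ and $F_6$ vanish at $\omega$, while $Q^3$ does not. The invariants of degree $6$ form a plane, so $H$ and $F_6$ are proportional. Then $\Delta F_6$ has degree at most $2$ along $\omega$, which is false for $Q^2$.

Thus $Q,F_6,F_8$ belong to a system of basic invariants, and are algebraically independent.
\end{proof}

\subsection{At most three independent semi-invariants.}

We restrict to a generic stabilizer, as is usual for semi-direct products (see \cite{R,PY2}). We also need the following classical result \cite{Cox,Me}. If $p_d$ is the sum of the $d$-th powers of the weights of a $27$-dimensional simple module of type ${\rm E}_6$, then $p_2,p_5,p_6,p_8,p_9,p_{12}$ freely generate the invariants of the Weyl group.

\begin{lm}
Any four elements of weight $4\vartheta$ in $Sy(\tilde\p)$ are algebraically dependent.
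\end{lm}

\begin{proof}
Let $\Omega$ be the set of the $27$ roots $\beta$ of $\s$ with $(\beta,\omega)=1$. Let $\ee\subset\s$ be the subalgebra of type ${\rm E}_6$ whose roots are orthogonal to $\omega$, with Cartan subalgebra $\tf=\h\cap\ee$. In terms of $\alpha_1,\dots,\alpha_7$, the roots
$$\beta_1=(2,2,3,4,3,2,1),\qquad\beta_2=(0,1,1,2,2,2,1),\qquad\beta_3=\alpha_7$$
belong to $\Omega$, are mutually orthogonal, and add up to $2\omega$. They give three commuting copies of $\mathfrak{sl}_2$. Under these, the highest weight vector of $\g_{-1}$ generates a module $(\Bbbk^2)^{\otimes3}$. Put $v_0=\epsilon_1^{\otimes3}-\epsilon_2^{\otimes3}$, where $(\epsilon_1,\epsilon_2)$ is the standard basis of $\Bbbk^2$. Its two terms have weights $\omega$ and $-\omega$.

\emph{Step 1: restriction.} The algebra $\ee$ kills $v_0$. The vectors $v_0$, $[\omega,v_0]$ and $[x_{\pm\beta},v_0]$ for $\beta\in\Omega$ form a basis of $\g_{-1}$. Hence the stabilizer $\s_{v_0}$ equals $\ee$, and the conjugates of $\Bbbk v_0$ under the group of $\s$ are dense in $\g_{-1}$.

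Let $f\in Sy(\tilde\p)$. By (\ref{transl}) with $x=x_\vartheta$, it does not depend on $\tau$. By (\ref{transl}) with $x\in\g_1$, it is unchanged when $z'$ is translated by the projection of $[\g_1,v]$ to $\s$, which is $\s_v^\perp$. So for $v=\sigma v_0$ with $\sigma\ne0$, it is an $\ee$-invariant polynomial in the orthogonal projection of $z'$ to $\ee$. It follows that restriction to $\{v=\sigma v_0,\ z\in\tf\}$ embeds $Sy(\tilde\p)$ in $\Bbbk[\eta,\sigma]\otimes\Bbbk[\tf]$.

Now let $f$ have weight $4\vartheta$. Then $f=\sum_{k=0}^4\eta^{4-k}f_k(v,z')$, with $f_k$ homogeneous of degree $2k$ in $v$. Its restriction is $\sum\eta^{4-k}\sigma^{2k}\Phi_k$, where each $\Phi_k\in\Bbbk[\tf]$ is invariant under the Weyl group of $\ee$. It suffices to prove that $\Phi_k\in\Bbbk[p_2]$, since all such restrictions then lie in $\Bbbk[\eta,\sigma,p_2]$.

\emph{Step 2: a degree bound.} Write $\tf=\tf_0\oplus\af$, where $\tf_0$ is orthogonal to the $\beta_r$ and
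$$\af=\{a=a_1\beta_1+a_2\beta_2+a_3\beta_3\mid a_1+a_2+a_3=0\}.$$
Let $g_t=\left(\begin{smallmatrix}t^{-1}&t^{-1}\\0&t\end{smallmatrix}\right)$ act through the diagonal of ${\rm SL}_2^3$. Then
$$t\,g_tv_0=t^{-2}\bigl(\epsilon_1^{\otimes3}-(\epsilon_1+t^2\epsilon_2)^{\otimes3}\bigr)$$
is polynomial in $t$. Also $g_t^{-1}E_{21}g_t=t^{-2}\left(\begin{smallmatrix}-1&-1\\1&1\end{smallmatrix}\right)$.

For $z_0\in\tf_0$ and $a\in\af$, put $z'=z_0+\sum a_rx_{-\beta_r}$, where $x_{-\beta_r}$ is the matrix $E_{21}$ in the $r$-th copy of $\mathfrak{sl}_2$. The projection of $g_t^{-1}z'$ to $\ee$ is $z_0-t^{-2}a$. Hence
$$f_k(t\,g_tv_0,\,z')=t^{2k}f_k(v_0,\,g_t^{-1}z')=t^{2k}\,\Phi_k(z_0-t^{-2}a).$$
The left side is polynomial in $t$. So $\Phi_k(z_0+a)$ has degree at most $k\le4$ in $a$.

\emph{Step 3: invariants of degree at most $4$ along $\af$.} Let $\Phi\ne0$ be a homogeneous invariant with this property, of total degree $d$. We claim that $d\le4$, so that $\Phi\in\Bbbk[p_2]$.

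The projections $\mu$ of the roots of $\Omega$ to $\tf$ are the weights of a $27$-dimensional simple $\ee$-module, and they form one Weyl orbit. The projection of $\beta_1$ is $\beta_1-\frac23\omega$, which lies in $\af$. So $\partial_\mu^5\Phi=0$ for all $27$ weights, and $p_m(\partial)\Phi=0$ for all $m\ge5$. The pairing $(\Psi,\Phi)\mapsto\Psi(\partial)\Phi$ is nondegenerate on the invariants of degree $d$. By the result quoted above, $d$ is even and $p_2(\partial)^{d/2}\Phi\neq0$.

If $d\ge6$, then $p_2(\partial)^{d/2-3}\Phi$ is a nonzero invariant of degree $6$. It has degree at most $4$ along $\af$, so it vanishes on $\af$. To exclude this, we check that $p_2^3$ and $p_6$ remain linearly independent on $\af$.

We have $(\beta_r,a)=2a_r$. For any other $\beta\in\Omega$, the three numbers $(\beta,\beta_r)$ lie in $\{0,1\}$ and have sum $2$, so $(\beta,a)=-a_r$ for one index $r$. Since $p_1=0$, each index occurs eight times. On $\af$ we thus have $p_2=12\sum a_r^2$ and $p_6=72\sum a_r^6$. The ratio $\sum a_r^6/(\sum a_r^2)^3$ equals $1/4$ at $(1,-1,0)$ and $11/36$ at $(2,-1,-1)$. This proves the claim.

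Applying the claim to the homogeneous components of each $\Phi_k$ completes the proof of the lemma, and hence of Theorem B.
\end{proof}

\end{document}
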